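\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A Simple Proof of a Lower Bound on the Essential Interactive
Capacity of Binary Memoryless Symmetric Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The essential interactive capacity of a channel is the best rate at which a
deterministic, fixed-length coding scheme can simulate every interactive
protocol over it. Ben-Yishai, Kim, Ordentlich and Shayevitz proved that for
binary memoryless symmetric (BMS) channels it is at least $0.0302$ times the
Shannon capacity. We give a short, self-contained proof of their theorem, which
also raises the constant to $0.05$. In each round, each party issues a three-bit
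instruction for editing a draft of the transcript, and transmits parities of all
its instructions so far. The analysis consists of a Bhattacharyya bound,
Chebyshev's inequality and a count of steps. It treats all BMS channels at once
and needs no randomness extraction or numerical optimization.
\end{abstract}

\section{Introduction}
A sender who knows her whole message in advance can protect it with one long
block code. By Shannon's theorem she then pays about $1/C$ channel uses per bit,
where $C$ is the capacity of the channel. In \emph{interactive communication},
what Alice says next depends on Bob's last reply, so neither of them has a long
block to encode. Think of the two as writing a document together, each adding a
word in response to what is already there. If every word is protected by its own
short code, some word is eventually misheard, and from then on they are working
on different documents.

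Schulman \cite{Sch92,Sch96} showed that a constant-factor overhead nevertheless
suffices. Ben-Yishai, Kim, Ordentlich and Shayevitz \cite{BKOS} made this
quantitative under a demanding definition, the \emph{essential interactive
capacity}, which they proved to be at least $0.0302\,C$ for every binary
memoryless symmetric (BMS) channel. Their proof reduces the channel to a nearly
noiseless one by repetition. It then analyzes a hierarchy of error detection
layers, optimizes the resulting rate numerically, and finally removes the
randomness that the scheme uses.

This paper gives a shorter proof. In terms of the example, the parties exchange
editing instructions, and the document is \emph{defined} to be the result of the
instructions that were sent, however they were received. There is then only one
document, and nothing to resynchronize. A party who misreads it in some round
issues one bad instruction, which costs at most one more round to undo. The
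channel code only has to let both parties read the document correctly most of
the time, and random parities do that.

Section~\ref{sec:form} recalls the definitions, Section~\ref{sec:main} states
the theorem, and Section~\ref{sec:prev} relates the proof to earlier work.
Section~\ref{sec:prelim} constructs the channel code. The scheme is described in
Section~\ref{sec:scheme} and analyzed in Section~\ref{sec:analysis}.

\section{Problem Formulation}\label{sec:form}
The model is that of \cite{BKOS}. We write $u^i=(u_1,\dots,u_i)$ for a prefix of
a sequence $u$, and $h$ for the binary entropy function in bits.

\subsection{Interactive Communication and the Essential Interactive Capacity}
A \emph{protocol} of length $n$ consists of three functions on the binary
strings of length less than $n$. The $\{0,1\}$-valued functions $\phi_A$ and
$\phi_B$ are private to Alice and to Bob respectively. The $\{A,B\}$-valued
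function $\psi$ is public and names the next speaker. The \emph{transcript}
$\tau$ is given by
\begin{equation}\label{eq:tau}
\tau_i=\phi_Q(\tau^{i-1}),\qquad\text{where } Q=\psi(\tau^{i-1}).
\end{equation}

A \emph{coding scheme} uses a memoryless channel $N$ times, with the direction
of each use fixed beforehand. Each channel input is a deterministic function of
$\psi$, the sender's private function, and the outputs the sender has seen. At
the end both parties guess $\tau^n$, and the scheme errs if either guess is
wrong. A rate $R$ is \emph{achievable} if there are schemes with $n/N\ge R$
whose error probability, maximized over all protocols of length $n$, tends to
zero as $n\to\infty$. The supremum of these rates is the \emph{essential
interactive capacity} $C_{\mathrm I}$.

\subsection{Channel Model}
\begin{definition}[BMS channel]
A memoryless channel with input $X\in\{0,1\}$ and output $Y$ is BMS if $Y$ has a
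sufficient statistic for $X$ of the form $(X\oplus Z,T)$, where $(Z,T)$ is
independent of $X$, $T\in[0,\frac12]$, and $\Pr(Z=1\mid T)=T$.
\end{definition}
Thus the receiver sees a binary symmetric channel whose random crossover
probability $T$ is known to it. The Shannon capacity is $C=1-\E h(T)$.

\section{Main Contribution}\label{sec:main}
\begin{theorem}\label{thm:main}
Every BMS channel with Shannon capacity $C>0$ satisfies
\[
\frac{C_{\mathrm I}}{C}\ \ge\ \frac1{20}.
\]
The rate $C/20$ is achieved with worst-case error probability $O(1/n)$.
\end{theorem}
This contains \cite[Theorem~1]{BKOS}, where the constant is $0.0302$.

The proof has two parts. The first (Lemmas~\ref{lem:bhat} and~\ref{lem:code})
involves no protocol. It gives a code with which a receiver knows the sender's
entire history in all but $1/30$ of the rounds. The second
(Lemma~\ref{lem:walk}) involves no channel. It shows that this much knowledge is
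enough to produce the transcript.

Because the code is linear and the channel is symmetric, decoding errors are
controlled by an event that does not depend on what is sent. One fixed code
therefore serves all protocols, and the parties need no randomness.

\section{Connections to the Existing Work}\label{sec:prev}
The scheme of \cite{BKOS} belongs to the layered rewind-if-error family of
\cite{Sch92,KR}. It is the only earlier proof we know of a numerical bound for
all BMS channels. For the erasure channel alone, Aggarwal and Mukherjee
\cite{AM} obtained the ratio $0.104$ for alternating protocols, which gives
$0.052$ for general ones. Their scheme relies on unerased bits being correct.

Our proof follows the other classical route, through tree codes. Its ingredients
have the following sources.
\begin{itemize}
\item \emph{Architecture.} The closest earlier scheme is Schulman's
\cite{Sch96}. There too, forward and backward moves are sent through a tree
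code, and the whole history is decoded anew in each round. Each party has its
own position in the protocol tree, and the tree code must satisfy a distance
condition.
\item \emph{A single draft.} Editing a common transcript with a rewind symbol is
standard when noiseless feedback is available; see Efremenko, Gelles and
Haeupler \cite{EGH}. Lemma~\ref{lem:walk} is a variant of their counting
argument. Without feedback, a common path defined by both parties' announcements
appears in \cite{BR}, and coded sequences of edits appear in \cite{GZ}.
\item \emph{The code.} The bound \eqref{eq:bad} is the classical random coding
bound for convolutional codes \cite{Vit,Gal}; see also \cite{SH}.
Lemma~\ref{lem:bhat} is the known fact that the cutoff rate of a BMS channel is
at least half its capacity; sharp relations are given in \cite{GLM}. Gelles and
Sahai \cite{GS} observed that a random tree code with few bad intervals is good
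enough for interactive coding.
\end{itemize}
What we add is a way of combining these ideas in which only the \emph{number} of
wrongly decoded rounds matters, together with the depth of the last decoding
error. This allows us to decode directly from the channel outputs, with no
distance condition or inner code, and it loses little enough that crude
estimates give the theorem. Everything we need from these sources is proved
below.

\section{Preliminaries}\label{sec:prelim}
Given a channel output $Y$, let $w(x\mid Y)$ equal $1-T$ if $x=X\oplus Z$, and
$T$ otherwise. The receiver can compute these two likelihoods. When $T=\frac12$
it does not need the bit $X\oplus Z$ to do so, and hence erasures require no
special treatment. Almost surely $w(X\mid Y)>0$, and we set
\[
\Lambda\triangleq\frac{w(X\oplus1\mid Y)}{w(X\mid Y)}
=\Big(\frac{T}{1-T}\Big)^{1-2Z}.
\]
The law of $\Lambda$ is the same for both inputs, and the channel is memoryless.
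So the values of $\Lambda$ in successive channel uses are i.i.d., even when each
input depends on everything that happened before it.

\begin{lemma}\label{lem:bhat}
$\frac12\big(1+\E\sqrt\Lambda\big)\le 2^{-C/2}$.
\end{lemma}
\begin{proof}
For $p\in[0,1]$ put $u=\sqrt{p(1-p)}\le\frac12$ and
$F(p)=1-2u-(1-h(p))\ln2$. On $(0,1)$ we have
$F''(p)=\frac1{2u^3}-\frac1{u^2}\ge0$. Since $F$ is continuous, convex and
symmetric about $\frac12$, it follows that $F\ge F(\frac12)=0$. Averaging first
over $Z$ and then over $T$ gives
\[
\E\sqrt\Lambda=\E\big[2\sqrt{T(1-T)}\big]\le1-C\ln2 .
\]
Hence $\frac12(1+\E\sqrt\Lambda)\le1-\frac12C\ln2\le2^{-C/2}$.
\end{proof}

From now on, $\mathcal S\triangleq\F_2^3$ and $k\triangleq\lceil16/C\rceil$.

\begin{definition}[Linear tree code]\label{def:code}
A code for $M$ rounds is a list of matrices $G_t\in\F_2^{k\times3t}$,
$1\le t\le M$. In round $t$ the sender chooses a symbol $a_t\in\mathcal S$ and
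transmits the $k$ bits $G_ta^t$. The receiver observes $Y_{t,1},\dots,Y_{t,k}$.
Its estimate $\hat a(t)$ of the whole sequence $a^t$ is the lexicographically
first $u\in\mathcal S^t$ that maximizes the score
\[
\prod_{r=1}^t\prod_{j=1}^k w\big((G_ru^r)_j\mid Y_{r,j}\big).
\]
\end{definition}

\begin{lemma}\label{lem:code}
Let $\delta_M\triangleq930^2/M+2\cdot32^{-M/120}$. For every $M$ there is a code
such that, however each $a_t$ is chosen from the past, both of the following
hold with probability at least $1-\delta_M$:
\begin{enumerate}
\item[(i)] $\hat a(t)\ne a^t$ for at most $M/30$ values of $t$;
\item[(ii)] $\hat a(M)$ agrees with $a^M$ outside the last
$\lfloor M/120\rfloor$ symbols.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda_{r,j}$ be the value of $\Lambda$ in the $j$th channel use of round
$r$. Call an interval of rounds $[s,t]\subseteq[1,M]$ \emph{bad} if some
$d\in\mathcal S^t$, whose first nonzero symbol is in position $s$, satisfies
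\[
L(d)\triangleq\prod_{r=s}^t\ \prod_{j:\,(G_rd^r)_j=1}\Lambda_{r,j}\ \ge\ 1 .
\]
Suppose that $\hat a(t)$ first differs from $a^t$ in position $s$. By linearity,
$L(\hat a(t)\oplus a^t)$ is the score of $\hat a(t)$ divided by the score of
$a^t$, so $[s,t]$ is bad. Let $K$ be the number of bad intervals. Then (i) and
(ii) hold outside the event
\[
\mathcal E\triangleq\{K>M/30\}\cup
\{\text{some interval $[s,M]$ of more than $M/120$ rounds is bad}\}.
\]
This event involves only the matrices and the i.i.d.\ variables $\Lambda_{r,j}$,
so its probability does not depend on how the symbols are chosen. It is
therefore enough to show that $\Pr(\mathcal E)\le\delta_M$ on average over
matrices with independent uniform entries.

Fix an interval $[s,t]$ of $\ell$ rounds and a sequence $d$ as above. For
$s\le r\le t$ we have $d^r\ne0$, so the $k\ell$ bits $(G_rd^r)_j$ are
independent and uniform. Markov's inequality, Lemma~\ref{lem:bhat} and $kC\ge16$
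give
\[
\Pr(L(d)\ge1)\le\E\sqrt{L(d)}
=\Big(\frac{1+\E\sqrt\Lambda}2\Big)^{k\ell}\le256^{-\ell}.
\]
There are fewer than $8^\ell$ choices of $d$, so
\begin{equation}\label{eq:bad}
\Pr([s,t]\text{ is bad})\le32^{-\ell}.
\end{equation}
In particular, $\E K\le M\sum_{\ell\ge1}32^{-\ell}=M/31$.

Whether an interval is bad depends only on the matrices and the noise of its own
rounds. Disjoint intervals are thus bad independently. For two intersecting
intervals, the longer of which has $\ell$ rounds, the covariance of the
indicators is at most $32^{-\ell}$ by \eqref{eq:bad}. An interval of $\ell$
rounds meets at most $2\ell^2$ intervals that are no longer than itself, so
there are at most $4M\ell^2$ such ordered pairs. Using $\ell^2\le4^\ell$,
\[
\operatorname{Var}K\le4M\sum_{\ell\ge1}\ell^2\,32^{-\ell}\le M .
\]
Since $\frac1{30}-\frac1{31}=\frac1{930}$, Chebyshev's inequality gives
$\Pr(K>M/30)\le930^2/M$. By \eqref{eq:bad}, the second part of $\mathcal E$ has
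probability at most $\sum_{\ell>M/120}32^{-\ell}\le2\cdot32^{-M/120}$.
\end{proof}

\section{Description of the Coding Scheme}\label{sec:scheme}
Extend the protocol to strings $v$ of length at least $n$ by $\psi(v)=A$ and
$\phi_A(v)=\phi_B(v)=0$. Then \eqref{eq:tau} defines an infinite sequence
$\tau$, whose first $n$ bits are the transcript.

\subsection{Building blocks}
A \emph{draft} is a binary string $v$ of even length. It grows or shrinks by one
pair of bits at a time.
\begin{itemize}
\item The \emph{instruction} $\rho_Q(v)\in\mathcal S$ of party $Q$ for the draft
$v$ has three bits. The first is a \emph{rewind bit}. It equals one exactly when
$v$ misquotes $Q$, that is, when $\psi(v^{i-1})=Q$ and
$v_i\ne\phi_Q(v^{i-1})$ for some $i$. The other two bits tell how $Q$ would
continue. If $\psi(v)=Q$, they are $x=\phi_Q(v)$ and $\phi_Q(vx)$. Otherwise
they are $\phi_Q(v0)$ and $\phi_Q(v1)$.

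\item Any two symbols of $\mathcal S$, one from each party, define a \emph{step}
that edits $v$. Write $(f,x,y)$ for the symbol of party $\psi(v)$, and
$(f',z_0,z_1)$ for the other symbol. If $f=1$ or $f'=1$, delete the last pair of
$v$, if there is one. Otherwise append the pair $(x,y)$ if $\psi(vx)=\psi(v)$,
and the pair $(x,z_x)$ if not.

\item For $a^t,b^t\in\mathcal S^t$, let $V(a^t,b^t)$ be the draft obtained from
the empty string by the steps $(a_1,b_1),\dots,(a_t,b_t)$, where $a_r$ is
Alice's symbol and $b_r$ is Bob's. The map $V$ depends only on $\psi$, so both
parties know it.
\end{itemize}

\subsection{The coding scheme}
Let $M\triangleq\lceil n/1.7\rceil$. Fix a code from Lemma~\ref{lem:code} and
use it in both directions. Denote Bob's estimates by $\hat a(t)$ and Alice's by
$\hat b(t)$, with $\hat a(0)$ and $\hat b(0)$ empty. In round $t=1,\dots,M$:
\begin{enumerate}
\item Alice sets $a_t=\rho_A\big(V(a^{t-1},\hat b(t-1))\big)$ and transmits
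$G_ta^t$.
\item Bob sets $b_t=\rho_B\big(V(\hat a(t-1),b^{t-1})\big)$ and transmits
$G_tb^t$.
\end{enumerate}
At the end, Alice outputs the first $n$ bits of $V(a^M,\hat b(M))$, and Bob
outputs the first $n$ bits of $V(\hat a(M),b^M)$. A draft that is too short is
padded with zeros.

The matrices depend only on $n$ and on the channel. The scheme is thus
deterministic, and it makes $N=2kM$ channel uses in a fixed order.

\section{Analysis of the Coding Scheme: A Proof of Theorem~\ref{thm:main}}
\label{sec:analysis}
Call a step \emph{proper} if its two symbols are $\rho_A(v)$ and $\rho_B(v)$,
where $v$ is the draft to which it is applied.

\begin{lemma}\label{lem:walk}
Apply any $M$ steps to the empty draft. If at most $m$ of them are improper,
then the resulting draft and $\tau$ have a common prefix of at least $2(M-2m)$
bits.
\end{lemma}
\begin{proof}
Read a draft $v$ and $\tau$ as sequences of pairs. Let $\Phi(v)$ be the number
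of pairs in their longest common prefix, minus the number of remaining pairs of
$v$. Initially $\Phi=0$, and any step changes $\Phi$ by at most one. We claim
that a proper step increases $\Phi$ by one.

If $v$ is a prefix of $\tau$, it misquotes neither party, and a proper step
appends the next pair of $\tau$. Otherwise, let $i$ be the first bit position
with $v_i\ne\tau_i$. By \eqref{eq:tau}, $v$ misquotes the party $\psi(v^{i-1})$.
A proper step therefore deletes the last pair of $v$, which lies outside the
common prefix. This proves the claim.

The final draft thus has $\Phi\ge(M-m)-m$, and its common prefix with $\tau$
contains at least $\Phi$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any protocol. With probability at least $1-2\delta_M=1-O(1/n)$, properties
(i) and (ii) of Lemma~\ref{lem:code} hold in both directions. Assume that they
do.

Consider the steps defined by the transmitted sequences $(a^M,b^M)$. If
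$\hat a(t-1)=a^{t-1}$ and $\hat b(t-1)=b^{t-1}$, then in round $t$ both parties
compute their instructions from the draft $V(a^{t-1},b^{t-1})$, so step $t$ is
proper. By (i), at most $2M/30$ steps are improper.

Now replace $b^M$ by $\hat b(M)$. By (ii), this changes neither the symbols nor
the drafts before the last $\lfloor M/120\rfloor$ steps. So among the steps
defined by $(a^M,\hat b(M))$, at most
\[
m=\frac{2M}{30}+\frac M{120}=\frac{3M}{40}
\]
are improper. By Lemma~\ref{lem:walk}, Alice's final draft begins with at least
$2(M-2m)=1.7M\ge n$ bits of $\tau$, and her output is correct. The same argument
applies to Bob.

Finally, $k<16/C+1\le17/C$ because $C\le1$. Hence
\[
\lim_{n\to\infty}\frac nN=\frac{1.7}{2k}>\frac{1.7\,C}{34}=\frac C{20}.
\qedhere
\]
\end{proof}

\section{Concluding Remarks}
We proved that $C_{\mathrm I}\ge C/20$ for every BMS channel under all the
restrictions of \cite{BKOS}. The protocol may have an adaptive order of
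speakers, while the scheme is deterministic and has a fixed length and a fixed
schedule. The parameters were chosen to keep the arithmetic easy. A large gap to
the upper bound $C/2$ noted in \cite{BKOS} remains.

Like Shannon's proof of the channel coding theorem, ours shows that a good code
exists and decodes it by exhaustive search. This is all that the definition of
$C_{\mathrm I}$ asks for. The scheme of \cite{BKOS} has merits beyond the
capacity bound that we do not reproduce. It is explicit and computationally
efficient, and on alternating protocols its rate doubles and tends to one as the
noise vanishes.

\end{document}
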